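\documentclass[aps,tightenlines]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}

\title{Invariant $K$-way negativities and their range for $N$-partite states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global negativity of a subsystem of an $N$-partite system is split into nonnegative $K$-way parts ($2\le K\le N$) that do not depend on local bases. The sum of the parts from $K$ upward is a computable entanglement monotone that certifies $K$-partite entanglement. For every $N$, we determine the joint range of these parts and of the negativities of all cuts of all reduced states. Up to its boundary, the range is the polyhedral cone defined by three elementary sets of conditions. The negativities of the cuts fill the interior of their own cone even when only pairs of subsystems are entangled, so no continuous, dimension independent function of them certifies tripartite entanglement. For the negativities between one subsystem and all groups of the others, the range is found exactly, boundary included. A $d$-level subsystem can share its entire global negativity with each of $d-1$ partners, and never with $d$. A mixed three qubit state shows that no power of the negativity is monogamous.
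\end{abstract}

\maketitle

\section{Introduction}

Many tasks in quantum information require entanglement among several parties, and the states available for them are usually mixed. Few entanglement measures can be evaluated on such states. The main exception is the negativity \cite{zycz98,vida02}, which rests on the Peres-Horodecki criterion \cite{pere96}. Since it refers to a division of the system into two parts, it does not say how many parties are entangled. Sharma and Sharma \cite{shar06} approached this question by writing the global negativity of a subsystem as a sum of partial $K$-way negativities. Their terms depend on the local bases, and were conjectured to measure $K$-way entanglement once the bases are optimized. They later related these terms to the tangles of pure three qubit canonical states and studied pure four qubit states \cite{shar08}. For $K=N$, a monotone valid for mixed states was obtained from mixtures of states with positive partial transpose (PPT) by Jungnitsch, Moroder and G\"uhne \cite{jung11}, and was given a convex roof form by Hofmann, Moroder and G\"uhne \cite{hofm14}.

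A classification by negativities also requires knowing which values can occur together. D\"ur and Cirac \cite{dur00} showed that any pattern of zero and nonzero negativities over the bipartitions of the full system is possible. The known quantitative constraints are monogamy relations, mainly for pure states. The inequality $\cN_{A|B}^2+\cN_{A|C}^2\le\cN_{A|BC}^2$ was proved for three qubits by Ou and Fan \cite{ou07}, conjectured for all pure states by He and Vidal \cite{he15}, and recently proved by Lyu \cite{lyu26}. Polynomial relations were found by Allen and Meyer \cite{alle17}. The mixed state versions in Refs.~\cite{ou07,lyu26} replace the right hand side by a convex roof. For the entanglement of formation and the relative entropy of entanglement, dimension independent monogamy is known to fail \cite{lanc16}. To our knowledge the range of the negativities of mixed states has not been determined, even for three parties. Nor has it been decided whether the negativity is monogamous on mixed states in the sense of Gour and Guo \cite{gour18}.

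In this article, we give a decomposition of the global negativity that needs no choice of basis and holds for all states and all $N$. The definition adapts the construction of Ref.~\cite{hofm14}. Our main result, Theorem 1, gives all closed, dimension independent constraints on its terms and on the negativities of all cuts. Theorems 2 and 3 settle exactly how the global negativity of one subsystem can be shared with the others.

The notation is fixed in section II, and the invariant $K$-way negativities are defined in section III. Their range is stated in section IV, and the states that fill it are constructed in section V. Section VI deals with the sharing of global negativity, and section VII with the limits on sharing. Three qubit states are discussed in section VIII, followed by conclusions in section IX.

\section{Cuts and global negativity}

The system has $N\ge2$ subsystems of arbitrary finite dimensions. A \emph{cut} $c=S|S'$ is an unordered pair of disjoint nonempty sets of subsystems. It need not involve all of them. We write $c\le c'$ if $c'$ is obtained from $c$ by adding subsystems to one or both sides. A set of cuts is an \emph{up-set} if it contains $c'$ whenever it contains some $c\le c'$. The complement of $S$ is $\bar S$, and $T_S$ is the partial transposition on $S$.

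For a Hermitian operator $X$, let $X^c$ be the result of tracing out the subsystems outside $S\cup S'$ and applying $T_S$. The trace norm $\|X\|_c=\|X^c\|_1$ does not depend on which side is transposed. For $X\ge0$, the negativity is
\begin{equation}
\cN_c(X)=\|X\|_c-\Tr X .
\end{equation}
This is twice the negativity of Ref.~\cite{vida02}. The global negativity of subsystem $p$ is $N_G^p=\cN_{p|\bar p}$.

A partial trace does not increase the trace norm, so $\cN_c\le\cN_{c'}$ for $c\le c'$. The negativity is convex and does not increase on average under local operations and classical communication (LOCC) \cite{vida02}. If $D\ge0$ is fully separable, then $\|D\|_c=\Tr D$.

We combine operators in two ways. In a tensor product, each subsystem holds its registers from every factor, and $\|\cdot\|_c$ is multiplicative. In a direct sum $\bigoplus_a\sigma_a$, the Hilbert space of each subsystem is the direct sum of its spaces in the summands. Every subsystem can then read the label $a$, and $\cN_c$ is additive. The symbol $\pi$ denotes the maximally mixed state of the registers on which it stands.

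\section{$K$-way negativities and local unitary operations}

The $K$-way partial transpose of Ref.~\cite{shar06} acts only on those matrix elements whose row and column labels differ in exactly $K$ places. It was proposed there to minimize the resulting negativities over local bases. The Greenberger-Horne-Zeilinger (GHZ) state shows the difficulty. In the form $(\ket{000}+\ket{111})/\sqrt2$ it has only 3-way coherences, so its 2-way negativities vanish. Three Hadamard gates turn it into $(\ket{000}+\ket{011}+\ket{101}+\ket{110})/2$, which has only 2-way coherences, so its 3-way negativities vanish. Both minima are zero, although $N_G^p=1$.

We therefore decompose the state instead of the transposition. For $2\le K\le N$, define
\begin{equation}
M_K^p(\rho)=\min\Big\{\sum_{S\ni p,\;|S|<K}\cN_{S|\bar S}(\sigma_S)\ :\ \rho=\sum_{S\ni p,\;|S|<K}\sigma_S,\quad\sigma_S\ge0\Big\},
\label{M}
\end{equation}
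and set $M_{N+1}^p=0$. The \emph{invariant $K$-way negativity} of subsystem $p$ is
\begin{equation}
\cE_K^p=M_K^p-M_{K+1}^p .
\end{equation}
The last term, $\cE_N^p=M_N^p$, is twice the genuine multiparticle negativity in the form given in Theorem 2 of Ref.~\cite{hofm14}.

\medskip\noindent\textbf{Proposition 1.} \emph{The quantities $\cE_K^p$ are nonnegative, invariant under local unitary operations, and computable by semidefinite programming. They satisfy}
\begin{equation}
N_G^p=\sum_{K=2}^N\cE_K^p,\qquad \sum_{K>|S|}\cE_K^p\le\cN_{S|\bar S}\quad(p\in S,\ |S|<N).
\label{split}
\end{equation}
\emph{Each $M_K^p$ is convex and does not increase on average under LOCC. It vanishes on every mixture of pure states in which $p$ belongs to a tensor factor of fewer than $K$ subsystems. For a pure state, this is the only way it can vanish.}

\medskip\noindent\emph{Proof.} Raising $K$ admits more decompositions in Eq.~(\ref{M}), so $\cE_K^p\ge0$. For $K=2$ the only set is $S=\{p\}$, so $M_2^p=N_G^p$. The choice $\sigma_S=\rho$ gives the inequality in Eq.~(\ref{split}). Minimizing a sum of trace norms under the stated constraints is a semidefinite program.

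Adding decompositions of two states proves convexity. If $\{\Lambda_a\}$ is a local instrument, then $\Lambda_a(\rho)=\sum_S\Lambda_a(\sigma_S)$ is an admissible decomposition, and $\sum_a\cN_{S|\bar S}(\Lambda_a(\sigma_S))\le\cN_{S|\bar S}(\sigma_S)$. This proves monotonicity, and hence local unitary invariance.

For a mixture of the stated kind, assign each pure state to the set $S$ that carries the factor containing $p$. Each $\sigma_S$ is then separable across $S|\bar S$. Finally, if $\rho$ is pure, every $\sigma_S$ is a multiple of $\rho$. Then $M_K^p=\min_S\cN_{S|\bar S}(\rho)$, which is zero only if $\rho$ factorizes across one of these cuts. $\square$
\medskip

Thus $\cE_K^p>0$ certifies that $p$ takes part in entanglement of at least $K$ subsystems. Convexity and monotonicity together show that $M_K^p$ is additive on direct sums.

\section{Range of the $K$-way and global negativities}

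Fix $p$. The \emph{profile} of a state is the list $(f,e)$ of all the numbers $f(c)=\cN_c$ and $e_K=\cE_K^p$. For $2\le k\le N$, let $\cP_k$ consist of the mixtures of states of the form (state of $k$ subsystems)$\,\otimes\,$(product state of the others). The $k$ subsystems may change from term to term, and $\cP_N$ contains all states. Let $C_k$ be the polyhedral cone defined by
\begin{align}
&0\le f(c)\le f(c') &&\text{for } c<c', \label{c1}\\
&e_2,\dots,e_k\ge0,\quad e_{k+1}=\dots=e_N=0,\quad \textstyle\sum_Ke_K=f(p|\bar p), \label{c2}\\
&\textstyle\sum_{K>|S|}e_K\le f(S|\bar S) &&\text{for } p\in S,\ 2\le|S|<N. \label{c3}
\end{align}
By section II and Proposition 1, the profile of every state in $\cP_k$ lies in $C_k$. Our main result is the converse.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $2\le k\le N$, the profiles of the states in $\cP_k$ form a dense convex subset of $C_k$. Every point of $C_k$ at which all the inequalities in Eqs.~(\ref{c1})--(\ref{c3}) are strict is the profile of a state in $\cP_k$.}
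\medskip

The case $k=N$ gives the joint range for arbitrary states. The case $k=2$ has the following consequence.

\medskip\noindent\textbf{Corollary.} \emph{Every positive, strictly increasing function on the cuts is the list of negativities of a state in $\cP_2$. If a continuous function $F$ of the negativities $\cN_c$ satisfies $F\le0$ on $\cP_2$ in all dimensions, then $F\le0$ on the whole cone (\ref{c1}), and hence for every state.}
\medskip

Indeed, for $k=2$ Eq.~(\ref{c2}) only fixes $e$, and Eq.~(\ref{c3}) reads $0\le f(S|\bar S)$. Ref.~\cite{shar06} anticipated a sufficient condition for $K$-way entanglement from a combined analysis of negativities. The corollary shows that, for $K\ge3$ and without knowledge of the dimensions, no continuous condition of this kind can use the negativities of the cuts alone. The terms $\cE_K^p$ supply the missing information.

\section{Constructing states with prescribed negativities}

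The proof of Theorem 1 has three ingredients. We first build operators whose partial transposes have trace norm one on chosen cuts and small trace norm on the others. These are then combined so that their norms do not accumulate. A small separable term finally makes the result positive.

\subsection{The elementary operator}

The following operator is a deliberately singular version of the multiunitary permutation matrices obtained from linear codes \cite{goye15}.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $H$ be a set of $m\ge2$ subsystems and $q>m$ a prime. There is a traceless Hermitian operator $z=z_H(q)$, on registers held by the members of $H$, with these properties.}

(a) \emph{For every $R\subset H$ other than $\emptyset$ and $H$, $z^{T_R}=s\pi$ for some traceless Hermitian unitary $s$.}

(b) \emph{$|z|=\sqrt{z^2}$ is fully separable, and $\Tr|z|=q^{-1/2}$.}

(c) \emph{Once at least one member of $H$ is traced out, every partial transpose has trace norm at most $1/q$.}

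\medskip\noindent\emph{Proof.} Work over the field $\mathbb F_q$. Let $L=J-mI$, where $J$ is the $m\times m$ matrix of ones. The principal minors of order $r$ equal $(-m)^{r-1}(r-m)$, which is nonzero for $1\le r<m$. The kernel of $L$ is therefore spanned by $(1,\dots,1)$. Give each member of $H$ a $q$-level register, give one member an additional qubit, and put
\begin{equation}
w=\sum_{x\in\mathbb F_q^m}\kb{Lx}{x},\qquad z=\frac{w\otimes\kb01+w^\dagger\otimes\kb10}{2q^m}.
\end{equation}

With $R'=H\setminus R$, the terms of $w^{T_R}$ are $\kb{x_R,(Lx)_{R'}}{(Lx)_R,x_{R'}}$. Both labels are bijective functions of $x$, because the principal submatrices of $L$ on $R'$ and on $R$ are invertible. So $w^{T_R}$ is a permutation matrix, which gives (a).

Next, $ww^\dagger=q\Pi_1$ and $w^\dagger w=q\Pi_2$, with projectors of rank $q^{m-1}$. The first projects on the strings in the image of $L$ and is diagonal in the computational basis. The second is the average of the $q$ simultaneous shifts of all registers and is diagonal in the product Fourier basis. Hence
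\[
|z|=\frac{\sqrt q}{2q^m}\big(\Pi_1\otimes\kb00+\Pi_2\otimes\kb11\big),
\]
which gives (b).

Tracing out member $i$ keeps only the terms of $w$ with $(Lx)_i=x_i$. This is a nontrivial linear condition, so $q^{m-1}$ terms remain. Further traces and transpositions map each matrix unit to a matrix unit or to zero. The triangle inequality gives (c). $\square$
\medskip

In particular, $\|z^{T_R}\|_c\le1$ for every $R$ and every cut $c$.

\subsection{Reduction to profiles with two values}

Take $(f,e)\in C_k$ and put $m_K=\sum_{K'\ge K}e_{K'}$. For $\lambda\ge0$, let $U=\{c:f(c)>\lambda\}$. Let $\kappa$ be the largest $K$ with $m_K>\lambda$, or $\kappa=1$ if there is none. By Eqs.~(\ref{c1})--(\ref{c3}),
\begin{equation}
\begin{gathered}
U\text{ is an up-set},\qquad \kappa\le k,\qquad \kappa\ge2\iff p|\bar p\in U,\\
S|\bar S\in U\quad\text{whenever } p\in S,\ |S|<\kappa .
\end{gathered}
\label{adm}
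\end{equation}
Integration over $\lambda$ gives finite sums
\begin{equation}
f(c)=\sum_at_a\,[c\in U_a],\qquad m_K=\sum_at_a\,[K\le\kappa_a].
\label{layers}
\end{equation}
Here $t_a>0$, each $U_a$ is nonempty, each pair $(U_a,\kappa_a)$ satisfies Eq.~(\ref{adm}), and a bracket is 1 if the statement inside it holds and 0 otherwise.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $U\neq\emptyset$ and $\kappa$ satisfy Eq.~(\ref{adm}), and let $\eta>0$. There is a positive multiple $\sigma$ of a state in $\cP_k$ such that, for all $c$ and $K$,}
\begin{equation}
\Tr\sigma\le\eta,\qquad\big|\cN_c(\sigma)-[c\in U]\big|\le3\eta,\qquad\big|M_K^p(\sigma)-[K\le\kappa]\big|\le3\eta .
\end{equation}

\noindent\emph{Proof.} \emph{Step 1: selecting cuts.} We form a list of triples $(H_j,F_j,G_j)$, $j=1,\dots,r$. Here $F_j$ is a set of bipartitions of $H_j$, and $G_j\subset H_j$ meets both sides of each of them.
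\begin{itemize}
\item Each cut $S|S'\in U$ contributes one triple. It has $H_j=S\cup S'$ and $F_j=\{S|S'\}$, and $G_j$ consists of one member of $S$ and one of $S'$.
\item If $\kappa\ge3$, there is one more triple, which we number $j=1$. Its $H_1$ is the whole system, $F_1=\{S|\bar S:p\in S,\ |S|<\kappa\}$, and $G_1$ is any set of $\kappa$ subsystems containing $p$.
\end{itemize}
We say that a cut \emph{activates} $j$ if it involves every member of $H_j$ and induces on $H_j$ a bipartition in $F_j$. Since $U$ is an up-set containing every $F_j$, a cut lies in $U$ if and only if it activates some $j$.

Choose a prime $q>N$ with $q^{-1/2}\le2^{-r}\eta$. Primes $q_1,\dots,q_r>N$ will be chosen in Step 3. On fresh registers for each factor, define
\begin{equation}
Y_j=\bigotimes_{R}z_{H_j}(q)^{T_R},\qquad z_j=z_{G_j}(q_j),\qquad Z_j=z_j\otimes Y_j .
\end{equation}
The product contains one side $R$ of each bipartition of $H_j$ that is not in $F_j$. The trivial bipartition, $R=\emptyset$, is included.

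If $c$ activates $j$, Lemma 1(a) applies to every factor of $Z_j^c$. If it does not, there are two cases. Either a member of $H_j$ is traced out, and Lemma 1(c) applies to the factors of $Y_j$, or one factor of $Y_j^c$ is $z_{H_j}(q)$ or its full transpose, and Lemma 1(b) applies. Therefore
\begin{equation}
Z_j^c=s_j\pi_j\ \text{ if $c$ activates $j$},\qquad\|Z_j\|_c\le2^{-r}\eta\ \text{ otherwise},
\label{act}
\end{equation}
where $s_j$ is a traceless Hermitian unitary depending on $c$.

\emph{Step 2: combining the selections.} Put
\begin{equation}
Z=\frac12\Big[\bigotimes_{j=1}^r(\pi_j+Z_j)-\bigotimes_{j=1}^r(\pi_j-Z_j)\Big].
\end{equation}
Expanded, this is the sum of all products with an odd number of factors $Z_j$ and with $\pi_j$ in the other places. In particular $\Tr Z=0$.

Fix a cut $c$. By Eq.~(\ref{act}), the products containing an inactive $Z_j$ contribute at most $\eta$ to $\|Z\|_c$. If $c\notin U$, these are all the products. If $c\in U$, the remaining ones contribute to $Z^c$ the operator
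\[
\frac12\Big[\bigotimes_{j\ \rm active}(1+s_j)\pi_j-\bigotimes_{j\ \rm active}(1-s_j)\pi_j\Big]\otimes\pi .
\]
This is half the difference of two states with orthogonal supports, so its trace norm is one. Thus
\begin{equation}
\big|\,\|Z\|_c-[c\in U]\,\big|\le\eta .
\label{Znorm}
\end{equation}

\emph{Step 3: restoring positivity.} Group the products in $Z$ by the largest $j$ for which $Z_j$ occurs. This gives
\[
Z=\sum_jz_j\otimes X_j\otimes\pi_{j+1}\otimes\dots\otimes\pi_r ,
\]
where the Hermitian operator $X_j$ acts on the registers of $Y_j$ and of $Z_1,\dots,Z_{j-1}$. It depends only on $q,q_1,\dots,q_{j-1}$.

The maximally mixed state is an interior point of the set of fully separable states \cite{zycz98}. So there is $b_j>0$, independent of $q_j$, such that both operators $b_j\pi\pm X_j$ are positive and fully separable. Choose $q_1,q_2,\dots$ in turn so that $b_jq_j^{-1/2}\le\eta/r$, and let
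\[
D=\sum_jb_j|z_j|\otimes\pi\otimes\pi_{j+1}\otimes\dots\otimes\pi_r .
\]
By Lemma 1(b), $D$ is fully separable and $\Tr D\le\eta$. Now set
\begin{equation}
\sigma=Z+D=\frac12\sum_j\sum_\pm\big(|z_j|\pm z_j\big)\otimes\big(b_j\pi\pm X_j\big)\otimes\pi_{j+1}\otimes\dots\otimes\pi_r .
\label{sigma}
\end{equation}
Each term is positive, and in it only the members of $G_j$ can be entangled. Since $|G_j|\le\max(\kappa,2)\le k$, the operator $\sigma$ is a multiple of a state in $\cP_k$. Also $\Tr\sigma=\Tr D=\|D\|_c\le\eta$. Together with Eq.~(\ref{Znorm}), this proves the estimate for $\cN_c$.

\emph{Step 4: the $K$-way terms.} For $K>\max(\kappa,2)$, Eq.~(\ref{sigma}) and Proposition 1 give $M_K^p(\sigma)=0$. For $K=2$, the estimate follows from $M_2^p=\cN_{p|\bar p}$ and Eq.~(\ref{adm}). It remains to treat $3\le K\le\kappa$. Here $M_K^p\le M_2^p\le1+3\eta$.

For the lower bound, let $W=\Delta\,Z_1\otimes I$, where $\Delta$ is the dimension of the registers of $Z_1$. By Eq.~(\ref{act}), $W^{T_S}$ is unitary whenever $p\in S$ and $|S|<\kappa$. Any decomposition of $\sigma$ allowed in Eq.~(\ref{M}) therefore satisfies
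\[
\sum_S\|\sigma_S^{T_S}\|_1\ge\sum_S\Tr\big(W^{T_S}\sigma_S^{T_S}\big)=\Tr(W\sigma).
\]
All $Z_j$ are traceless, so only the product $Z_1\otimes\pi$ contributes to $\Tr(WZ)$. Its contribution is $\Delta\Tr(s_1\pi_1)^2=1$. Moreover $|\Tr(WD)|\le\|D^{T_p}\|_1\le\eta$. Subtracting $\Tr\sigma$, we obtain $M_K^p(\sigma)\ge1-2\eta$. $\square$

\subsection{Proof of Theorem 1}

Apply Lemma 2 to each pair $(U_a,\kappa_a)$ in Eq.~(\ref{layers}), with $\eta\sum_at_a<1$. Let $\rho$ be the direct sum of the operators $t_a\sigma_a$ and of a product state carrying the remaining weight. Then $\rho\in\cP_k$. By additivity, $\cN_c(\rho)$ and $M_K^p(\rho)$ differ from $f(c)$ and $m_K$ by at most $3\eta\sum_at_a$. This proves density.

Weighted direct sums also show that the set of profiles is convex. A convex subset of a finite dimensional space has the same relative interior as its closure (Ref.~\cite{rock70}, Theorem 6.3). A point at which all the inequalities are strict lies in the relative interior of $C_k$, and is therefore a profile. $\square$

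\section{Sharing of the global negativity}

Theorem 1 leaves the boundary of the cone undecided. We now settle it for the cuts that have a fixed subsystem $A$ alone on one side. Call the other subsystems $B_1,\dots,B_n$.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $f$ be a function on the nonempty subsets of $\{B_1,\dots,B_n\}$. There is a state with $\cN_{A|S}=f(S)$ for every $S$ if and only if $f$ is nonnegative and nondecreasing.}
\medskip

Necessity was noted in section II. For sufficiency we first construct a state with constant $f$.

Let $B_1,\dots,B_n$ be qubits, and let $A$ be the $(n+1)$-dimensional symmetric subspace of $n$ further qubits $a_1,\dots,a_n$. Denote by $\Pi_A$, $\Pi_B$ and $\Pi$ the symmetrizers of the $a_i$, of the $B_i$, and of all $2n$ qubits. These are real matrices, so transposing the qubits $a_i$ acts on $A$ as the transposition in the Dicke basis. Let $\ket\chi$ be the normalized vector obtained by applying $\Pi_A$ to the product of singlets on the pairs $a_iB_i$. Define
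\begin{equation}
\omega_n=\frac{\big(\Pi-\epsilon\kb\chi\chi\big)^{T_A}}{2n+1-\epsilon},\qquad\epsilon=(n+1)\binom{2n}{n}^{-1}.
\label{omega}
\end{equation}
The trace is one because $\Tr\Pi=2n+1$.

To check positivity, sort the permutations of the $2n$ qubits by the number $l$ of qubits that they move from one half to the other, as in Ref.~\cite{chir11}. This gives
\begin{equation}
\Pi=\binom{2n}{n}^{-1}\sum_{l=0}^n\binom nl^2\,\Pi_A\Pi_B\,V_l\,\Pi_A\Pi_B ,
\end{equation}
where $V_l$ exchanges $a_i$ with $B_i$ for $i\le l$. The partial transpose of an exchange operator is positive. Keeping only $l=0$, we get $\Pi^{T_A}\ge\binom{2n}{n}^{-1}\Pi_A\Pi_B$. The vector $\ket\chi$ is maximally entangled between the two symmetric subspaces, so $\kb\chi\chi^{T_A}\le\Pi_A\Pi_B/(n+1)$. Hence $\omega_n\ge0$.

The symmetrizer of $a_1,\dots,a_n,B_i$ leaves $\Pi$ unchanged. It annihilates $\ket\chi$, because it absorbs $\Pi_A$ and annihilates the singlet on $a_iB_i$. So the reductions of $\Pi$ and $\kb\chi\chi$ to $A$ and any nonempty $S$ have orthogonal supports. It follows that
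\begin{equation}
\cN_{A|S}(\omega_n)=\nu_n\equiv\frac{2\epsilon}{2n+1-\epsilon}\qquad\text{for every nonempty }S .
\label{share}
\end{equation}
For $n=2$, a qutrit and two qubits have $\cN_{A|B_1}=\cN_{A|B_2}=\cN_{A|B_1B_2}=2/9$.

\medskip\noindent\emph{Proof of Theorem 2.} We use classical secret sharing \cite{ito87}, as Ibinson, Linden and Winter did for relative entropies \cite{ibin07}. Let $U$ be a family of nonempty sets of partners that is closed under enlargement. Take $\omega_n^{\otimes l}$, in which $A$ has dimension $\delta=(n+1)^l$. Apply to $A$ the generalized Pauli operator labelled by a uniformly random key $g\in\mathbb Z_\delta^2$. Independently for each set in $U$, give its members classical shares that are uniformly random subject to having sum $g$.

A group $S\in U$ can compute $g$. The state of $A$ and $S$ is then block diagonal in the shares, and every block is a local unitary image of the corresponding reduction of $\omega_n^{\otimes l}$. Its negativity is $\Lambda=(1+\nu_n)^l-1$. A group $S\notin U$ misses a share from every set in $U$, so its shares are independent of $g$. The average over $g$ then leaves $A$ in a product with $S$. Thus $\cN_{A|S}=\Lambda\,[S\in U]$.

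Write $f(S)=\sum_at_a[S\in U_a]$ as in Eq.~(\ref{layers}), and choose $l$ so that $\Lambda\ge\sum_at_a$. The direct sum of these states with weights $t_a/\Lambda$, completed by a product state, has $\cN_{A|S}=f(S)$. $\square$

\section{Limits on sharing}

In Eq.~(\ref{share}), sharing with $n$ partners uses $n+1$ levels in $A$. This number cannot be lowered, however large the partners are.

\medskip\noindent\textbf{Theorem 3.} \emph{Let $A$ have dimension $d$, and let $B_1,\dots,B_n$ have arbitrary finite dimensions. A state with $\cN_{A|B_i}=\cN_{A|B_1\cdots B_n}>0$ for all $i$ exists if and only if $n\le d-1$.}
\medskip

The state $\omega_n$ proves existence. For the converse, write $\rho^{T_A}=P-Q$ with $P,Q\ge0$ and $PQ=0$. Let $E_i$ project on the negative eigenspace $\mathcal V_i$ of $\rho_{AB_i}^{T_A}$, and extend it by the identity on the other subsystems. Then
\[
\tfrac12\cN_{A|B_i}=\Tr E_iQ-\Tr E_iP\le\Tr Q=\tfrac12\cN_{A|B_1\cdots B_n},
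\]
and equality requires
\begin{equation}
E_iQ=Q,\qquad E_iP=0 .
\label{eq}
\end{equation}
The space $\mathcal V_i$ contains no nonzero product vector, since a partially transposed state has nonnegative expectation values on product vectors. If $n\ge d$, Eq.~(\ref{eq}) and the next lemma force $Q=0$, which proves Theorem 3.

\medskip\noindent\textbf{Lemma 3.} \emph{For $i=1,\dots,d$, let $E_i$ project on a subspace $\mathcal V_i\subset\mathbb C^d\otimes B_i$ that contains no nonzero product vector. If a vector $x$ of the composite system satisfies $E_ix=x$ for all these $i$, then $x=0$.}
\medskip

The proof is an operator valued form of Koppelman's argument for Cauchy-Fantappi\`e kernels \cite{kopp67}. Related bounds for tensor products of graded modules appear in Ref.~\cite{eise06}.

\medskip\noindent\emph{Proof.} For a unit vector $\zeta\in\mathbb C^d$, let $J_\zeta:B_i\to\mathbb C^d\otimes B_i$ be the map $b\mapsto\zeta\otimes b$. By hypothesis $(1-E_i)J_\zeta$ is injective. So
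\[
\ell^i(\zeta)=\big[J_\zeta^\dagger(1-E_i)J_\zeta\big]^{-1}J_\zeta^\dagger(1-E_i)
\]
is smooth on the unit sphere, vanishes on $\mathcal V_i$, and satisfies $\ell^iJ_\zeta=1$. Define operators on $B_i$ by $\ell^i_kb=\ell^i(\ket k\otimes b)$, and write $x=\sum_k\ket k\otimes x_k$. Then
\begin{equation}
\sum_k\zeta_k\ell_k^i=1,\qquad\sum_k\ell_k^i\,x_k=0 .
\label{rows}
\end{equation}
On the sphere, consider the operator valued form of top degree
\begin{equation}
\Theta=\sum_{\tau\in S_d}\operatorname{sgn}(\tau)\;\ell^1_{\tau(1)}\,{\rm d}\ell^2_{\tau(2)}\wedge\dots\wedge{\rm d}\ell^d_{\tau(d)}\wedge{\rm d}\zeta_1\wedge\dots\wedge{\rm d}\zeta_d .
\end{equation}
It is a determinant with rows $\ell^1,{\rm d}\ell^2,\dots,{\rm d}\ell^d$. Different rows act on different subsystems, so Cramer's rule applies. By the second relation in Eq.~(\ref{rows}) and its differential, every row annihilates the column $(x_1,\dots,x_d)$. Hence $\Theta x_k=0$ for all $k$.

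We claim that $\int\Theta$ does not change if any $\ell^i$ is replaced by another smooth family on $B_i$ obeying the first relation in Eq.~(\ref{rows}). For $i=1$, the difference of the two first rows annihilates the column $\zeta$. The other rows give $\sum_k\zeta_k\,{\rm d}\ell_k^j=-\sum_k\ell_k^j\,{\rm d}\zeta_k$, which vanishes when multiplied by ${\rm d}\zeta_1\wedge\dots\wedge{\rm d}\zeta_d$. By Cramer's rule, the change in $\Theta$ is annihilated by every $\zeta_k$, so it is zero. For $i>1$, Stokes' theorem moves the differential from row $i$ to row 1, up to a sign, and the same argument applies.

We may therefore evaluate $\int\Theta$ with $\ell_k^i=\bar\zeta_k\cdot1$ for all $i$. Stokes' theorem turns it into $d!$ times the integral of ${\rm d}\bar\zeta_1\wedge\dots\wedge{\rm d}\bar\zeta_d\wedge{\rm d}\zeta_1\wedge\dots\wedge{\rm d}\zeta_d$ over the unit ball, times the identity. This is a nonzero multiple of the identity, so every $x_k$ is zero. $\square$
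\medskip

Equation (\ref{eq}) also shows that Theorem 1 cannot be extended to the whole boundary.

\medskip\noindent\textbf{Proposition 2.} \emph{No tripartite state has $\cN_{A|B}=\cN_{A|C}=\cN_{A|BC}=\cN_{AC|B}>0$. For $N\ge3$, the set of profiles is therefore not closed.}

\medskip\noindent\emph{Proof.} Let $E$ project on the negative eigenspace of $\rho_{AB}^{T_A}$. From $\cN_{A|B}=\cN_{A|BC}$ and Eq.~(\ref{eq}), $Q=-E\rho^{T_A}E$. The operator $\rho^{T_{AC}}$ has the same reduction to $AB$ as $\rho^{T_A}$. So $\cN_{A|B}=\cN_{AC|B}$ gives, in the same way, $-E\rho^{T_{AC}}E\ge0$. Since $E$ does not act on $C$, this says $Q^{T_C}\ge0$. Thus $Q_{AC}=\Tr_BQ$ is PPT, and
\[
\Tr\big(Q_{AC}\,\rho_{AC}^{T_A}\big)=\Tr\big(Q_{AC}^{T_A}\,\rho_{AC}\big)\ge0 .
\]
But $\cN_{A|C}=\cN_{A|BC}>0$ places the nonzero operator $Q_{AC}$ in the negative eigenspace of $\rho_{AC}^{T_A}$, making this trace negative. In particular, a positive constant $f$ is not attained, although by Theorem 1 it is a limit of attained ones. $\square$

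\section{Three qubit states}

\subsection{GHZ, W and noisy states}

For a pure state of three subsystems, $\cE_3^p$ is the smallest of the three global negativities. The GHZ state has $(\cE_2^p,\cE_3^p)=(0,1)$ in every basis, and the W state has $(0,2\sqrt2/3)$. A Bell pair containing $p$, with a third qubit in a product with it, has $(1,0)$. Both kinds of tripartite entanglement are thus counted as 3-way. Unlike the canonical state quantities of Ref.~\cite{shar08}, the $\cE_K^p$ are not designed to separate the GHZ and W classes.

For the noisy state $a\kb{\rm GHZ}{\rm GHZ}+(1-a)I/8$, one has $N_G^p=\max\{0,(5a-1)/4\}$. The method of Ref.~\cite{shar06} assigns all of this to the 3-way part, although the state is biseparable for $a\le3/7$ \cite{guhn10}. For GHZ diagonal states with largest GHZ fidelity $F$, Corollary 7 of Ref.~\cite{hofm14} gives $M_3^p=\max\{0,2F-1\}$. Here this means $\cE_3^p=\max\{0,(7a-3)/4\}$. In the range $1/5<a\le3/7$, the invariant decomposition correctly assigns the entire negativity to the 2-way part.

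\subsection{A state with no monogamous power of the negativity}

Gour and Guo \cite{gour18} call a measure monogamous if equality of its values on $A|BC$ and $A|B$ forces its value on $A|C$ to vanish. The negativity has this property on pure states \cite{he15}. The state $\omega_2$ shows that it fails on mixed states. By Theorem 3, a qubit cannot share its whole negativity with two partners, but the Gour-Guo condition fails even for three qubits.

In the order $A,B,C$, take the unnormalized vectors
\[
\ket{\psi_1}=\ket{000}+\ket{101}+\ket{110},\quad\ket{\psi_2}=\ket{101}+2\ket{110},\quad\ket{\psi_3}=\ket{001}+\ket{010}+2\ket{111},
\]
and let
\begin{equation}
\rho=\frac1{21}\Big(2\kb{\psi_1}{\psi_1}+\kb{\psi_2}{\psi_2}+\kb{\psi_3}{\psi_3}+4\kb{100}{100}\Big).
\end{equation}
The matrix $21\rho^{T_A}$ is block diagonal. It has the entries 2 and 4 on $\ket{000}$ and $\ket{111}$. On the labels $(100,010,001)$ and $(101,011,110)$, its blocks are
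\[
\begin{pmatrix}4&2&2\\2&1&1\\2&1&1\end{pmatrix},\qquad\begin{pmatrix}3&2&4\\2&0&2\\4&2&6\end{pmatrix},
\]
with eigenvalues $6,0,0$ and $-1,5\pm\sqrt{21}$. The only off-diagonal elements of $21\rho_{AB}^{T_A}$ and $21\rho_{AC}^{T_A}$ lie in the blocks with labels $(10,01)$, which are
\[
\begin{pmatrix}7&4\\4&1\end{pmatrix},\qquad\begin{pmatrix}10&4\\4&1\end{pmatrix}.
\]
Their smaller eigenvalues are $-1$ and $(11-\sqrt{145})/2$. Therefore
\begin{equation}
\cN_{A|BC}=\cN_{A|B}=\frac2{21},\qquad\cN_{A|C}=\frac{\sqrt{145}-11}{21}>0 .
\end{equation}
The inequality $\cN_{A|BC}^\alpha\ge\cN_{A|B}^\alpha+\cN_{A|C}^\alpha$ fails for every $\alpha>0$, and so does its analogue for the logarithmic negativity. The pure state theorems of Refs.~\cite{ou07,lyu26} thus do not extend to the ordinary negativity of mixed states.

\section{Conclusions}

The global negativity of a subsystem has been written as a sum of nonnegative, basis independent $K$-way terms, whose sums from $K$ upward are entanglement monotones for all $N$-partite states. Up to boundary points, these terms and the negativities of all cuts can take any values allowed by Eqs.~(\ref{c1})--(\ref{c3}). This remains so when the number of entangled subsystems is bounded in advance. For one subsystem against all groups of the others, monotonicity is the only constraint. Complete sharing of the negativity of a $d$-level subsystem is possible with up to $d-1$ partners and no more.

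Two questions remain open. We have not determined which boundary points of the full cone are attained, and Proposition 2 shows that some are not. Also, the states in section V have large local dimensions, which we have not tried to minimize. In fixed dimensions further constraints exist, of which Theorem 3 is one example.

\end{document}
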